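\documentclass[a4paper]{amsart}
\usepackage{amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\BPGL}{\mathbf{BPGL}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
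\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Formal Ternary Laws and the Symplectic Cobordism Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the geometric diagonal of algebraic symplectic cobordism up to $F$-isomorphism, inverting neither $2$ nor $\eta$. Over a field $k$ of characteristic not $2$, and with the exponential characteristic inverted, every homogeneous element has a $2^r$-th power in the $GW(k)$-algebra generated by the geometric formal ternary law and the involutions defined by $k^\times$. The geometric points of the ring are classified by ternary laws coming from formal groups. The analogous statement holds for the topological ring $MSp_*$. The homotopical input is a higher form of the Bachmann--Hopkins computation of $\MSp[\eta^{-1}]$. Motivic Ray classes give a sequence $w_0=\eta,w_1,w_2,\ldots$ of non-nilpotent elements, and for every $n\ge1$ the completed $w_n$-periodic symplectic cobordism ring is a completed polynomial algebra over Witt $K$-theory.
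\end{abstract}

\maketitle

\section{Introduction}

By Quillen \cite{Qui69}, the complex cobordism ring is the coefficient ring $L$ of the universal formal group law. Whether symplectic cobordism has a description of this kind is an old question. Its coefficient ring is still unknown, both in topology and in algebraic geometry.

The motivic spectrum $\MSp$ and its Borel classes are due to Panin and Walter \cite{PW}. The Borel polynomial of a tensor product of three symplectic planes is the \emph{geometric formal ternary law} (GFTL) $F_t(x,y,z)$, which takes the place of the formal group law \cite{DF}. Coulette, D\'eglise, Fasel and Hornbostel \cite{CDFH} axiomatized such laws. They asked whether the resulting universal ring is $\MSp^{2*,*}(k)$ for a reasonable field $k$.

In topology the problem goes back to Buchstaber and Novikov, whose two-valued formal group describes $MSp_*[1/2]$ \cite{BN,Buc}; see also \cite{TK}. At the prime $2$, Ray found an infinite family of indecomposable torsion classes \cite{Ray}. Kochman and Vershinin made extensive spectral sequence calculations \cite{Koc,Ver80}, and there is torsion of every order $2^r$ (see \cite{BK}).

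The motivic results available so far require a localization. Gigli \cite{Gig} treats the $\eta$-completion with $2$ inverted. Bachmann and Hopkins \cite{BH} compute $\MSp[\eta^{-1}]$. Huang \cite{Hua} proves that the GFTL generates the $\eta$-periodic ring after inverting $2$, and that it fails to do so integrally.

Here we invert neither $2$ nor $\eta$. Let $k$ be a field of exponential characteristic $e\ne2$, and put
\[
R=\bigoplus_d\MSp_{4d,2d}(k)[1/e].
\]
Let $\Lambda\subset R$ be the $GW(k)[1/e]$-subalgebra generated by the coefficients of the GFTL. Multiplying the universal symplectic form by $a\in k^\times$ changes its Borel class $x$ to a series $\iota_a(x)$. Let $\Lambda^+$ be generated by $\Lambda$ and the coefficients of all $\iota_a$. A formal group gives rise to ternary laws in two ways, using either a coordinate on the group or a coordinate on its quotient by $\pm1$. We say that the latter laws are of \emph{Kummer type}.

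\begin{theorem*}[Quillen-type]
\begin{enumerate}
\item One has $\Lambda[1/2]=R[1/2]$, and every element of $R$ has a $2^r$-th power in $\Lambda^+$ for some $r$. One may replace $\Lambda^+$ by $\Lambda$ if and only if $k$ has at most one ordering.
\item Let $\Omega$ be an algebraically closed field in which $e\neq0$. The ring homomorphisms $R\to\Omega$ correspond bijectively to the disjoint union of
\begin{itemize}
\item the ternary laws of Kummer type over $\Omega$, and
\item the pairs $(\alpha,\mu)$, where $\alpha$ is an ordering of $k$ and $\mu$ is a formal group law over $\Omega$ with nonzero $2$-series.
\end{itemize}
\item The elements of $\MSp_{4d+2,2d+1}(k)[1/e]$ are nilpotent.
\end{enumerate}
\end{theorem*}

Thus the geometric diagonal is $F$-isomorphic, in the sense of \cite{Qui71}, to a ring defined purely in terms of formal groups. The theorem also determines the relations among the coefficients of the GFTL modulo nilpotents. We do not compute the nilradical, and we do not decide whether the axioms of \cite{CDFH} generate those relations. Nilpotents and powers cannot be avoided (Remark~\ref{rem:sharp}). The same method applies to the classical ring.

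\begin{theorem*}
Every homogeneous element of $MSp_*$ has a $2^r$-th power in the subring generated by the coefficients of its ternary law. Every class on the zero line of the Adams--Novikov spectral sequence of $MSp$ has a $2^r$-th power that is a permanent cycle.
\end{theorem*}

The homotopical part of the proof starts from the involutions $\iota_a$. They have the form $x+[a]\theta(x)$ for a single series $\theta$, whose coefficients are motivic versions of Ray's classes. Among them are elements
\[
w_n\in\MSp_{2^{n+2}-3,\;2^{n+1}-1},\qquad n\ge1,
\]
and we put $w_0=\eta$. These are the degrees of the exotic periodicities studied over $\CC$ by Andrews \cite{And} and Gheorghe \cite{Ghe}. Let $K^W_*(k)=K^{MW}_*(k)/h$ be Witt $K$-theory, where $h=1+\langle-1\rangle$. Let $\widehat{\MSp}_n$ be the completion of $\MSp[w_n^{-1}]$ at $(w_0,\ldots,w_{n-1})$.

\begin{theorem*}[Bachmann--Hopkins-type]
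For every $n\ge1$ there are classes $z_i$, of explicit degrees independent of $k$, such that
\[
\pi_{*,*}\widehat{\MSp}_n\cong K^W_*(k)[w_1,\ldots,w_{n-1},w_n^{\pm1},z_1,z_2,\ldots]^\wedge_{(\eta,w_1,\ldots,w_{n-1})}.
\]
\end{theorem*}

The corresponding statement for $n=0$ is the theorem of Bachmann and Hopkins. Killing $\eta,w_1,\ldots,w_{n-1}$ and the $z_i$ gives, over any such field, a spectrum with homotopy $(K^M_*(k)/2)[w_n^{\pm1}]$. Over $\CC$ this is the homotopy of Gheorghe's $K(w_n)$. Since $\eta$ is not a zero divisor on the rings above, we can deduce that $\MGL$ and $\eta$-inversion together detect nilpotence in $\MSp_{*,*}[1/e]$.

The algebraic part of the proof is a valuative criterion. Suppose that the ternary law of a formal group has coefficients in a valuation ring of rank one. We show that the group extends to an affinoid group that is finite over a disc, and this group has smooth reduction.

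Section~\ref{sec:kummer} describes the Hopf algebroid of $MSp$. Section~\ref{sec:ray} inverts a Ray class in its cohomology and finds the decisive $d_3$. Section~\ref{sec:periodic} proves the periodic theorem and the nilpotence theorem. Section~\ref{sec:val} contains the valuative criterion and is independent of Sections~\ref{sec:ray} and~\ref{sec:periodic}. Section~\ref{sec:quillen} proves the Quillen-type theorem. A coefficient calculation is left to Appendix~\ref{app}.

\subsection*{Table of Notation}
\begin{center}\small
\begin{tabular}{@{}lll@{}}
$\TT(G,\phi)$ & ternary law of a pair & \S\ref{ss:pairs}\\
$\cH$ & primitives in $MU_*MSp$ & \S\ref{ss:pairs}\\
$\Theta_1,\Theta_2$ & two-valued formal group law & \S\ref{ss:pairs}\\
$\theta(x),\ w_n$ & Ray series and Ray classes & \S\ref{ss:ray}\\
$M_n,\ K_n$ & $\MSp_{(2)}/(w_0,\ldots,w_{n-1})$ and $M_n[w_n^{-1}]$ & \S\ref{ss:split}\\
$\cK$ & the spectrum $H\FF_2/\tau$ & \S\ref{ss:layers}\\
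$f_\CC,\ f_\alpha$ & complex and real images of $f\in R$ & \S\ref{ss:images}
\end{tabular}
\end{center}

\subsection*{Convention}
The bidegree $(p,q)$ has \emph{stem} $p-q$ and \emph{Chow degree} $p-2q$. The \emph{weight} of an element of a complex cobordism module is half its degree. Formal groups are commutative of dimension one. We write $\bar s$ for the formal inverse of a coordinate $s$. Inside the argument of a function, sums and signs refer to the group law. The sign convention for Borel classes has no effect on our statements.

\section{Formal groups and Kummer coordinates}\label{sec:kummer}

\subsection{Ternary laws of pairs}\label{ss:pairs}

\begin{definition}
A \emph{Kummer coordinate} on a formal group $G$ is a function $X=\sum_{i\ge0}b_i(-s\bar s)^{i+1}$ with $b_0$ a unit. A \emph{pair} $(G,\phi)$ is a formal group with a function $\phi$ that is either a coordinate (an \emph{ordinary pair}) or a Kummer coordinate (a \emph{Kummer pair}). Its ternary law is
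\[
\TT(G,\phi)=\prod_{\varepsilon_1\varepsilon_2\varepsilon_3=-1}\bigl(1+\phi(\varepsilon_1s_1+\varepsilon_2s_2+\varepsilon_3s_3)\,t\bigr),
\]
viewed as a series in $\phi(s_1),\phi(s_2),\phi(s_3)$.
\end{definition}

An ordinary pair is the same thing as a formal group law $\mu$, and then $\TT(\mu)$ is the construction of \cite[\S8.3]{Hua}. We define the series $[2]_\phi$ by $\phi(2s)=[2]_\phi(\phi(s))$.

For a Kummer pair put $X=X(s_1)$, $Y=X(s_2)$ and $Z_\pm=X(s_1\pm s_2)$. The series $\Theta_1=Z_++Z_-$ and $\Theta_2=Z_+Z_-$ in $X,Y$ form the two-valued law of \cite{BN}, and
\begin{equation}\label{eq:special}
F_t(X,Y,0)=(1+\Theta_1t+\Theta_2t^2)^2,\qquad F_t(X,X,0)=(1+[2]_X(X)t)^2.
\end{equation}
The difference $X(s_1)-X(s_2)$ is a unit times the product of the coordinates of $s_1+s_2$ and $s_1-s_2$. Hence the derivative $X'$ of $X$ along the invariant vector field is a unit times $[2](s)$.

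The ring $MU_*MSp=L[b_1,b_2,\ldots]$ carries the universal Kummer pair with $b_0=1$. The coaction changes $s$ and keeps $X$. Let $\cH$ be the ring of primitives. It embeds in $H_*(MSp;\mathbb Q)$, so it is concentrated in even weights. By the splitting principle, the Hurewicz image of the GFTL is $\TT(G,X)$.

Over an algebraically closed field, a Kummer pair has a coordinate with $b_0=1$. So it defines a homomorphism $f\mapsto f(G,X)$ on $\cH$, independent of that coordinate. For $f\in\cH$ of weight $2d$ and $g\in L$ of weight $d$ we have
\begin{equation}\label{eq:scale}
f(G,X/\lambda)=\lambda^df(G,X),\qquad g(G,x/\lambda)=\lambda^dg(G,x).
\end{equation}

\begin{lemma}\label{lem:half}
The coefficients of the universal ternary laws of the two types generate $L[1/2]$ and $\cH[1/2]$, respectively. The universal Kummer pair is defined over $\cH[1/2]$.
\end{lemma}
\begin{proof}
The ordinary case is in \cite[\S\S5.3, 8.5]{Hua}. The Kummer case is essentially in \cite{BN}, and we recall the argument. Let $\mu$ be the group law in the coordinate $x=\sqrt X$, and let $\mu_\pm=\mu(x,\pm y)$. By \eqref{eq:special}, $\Theta_1$ and $\Theta_2$ are defined over the $\ZZ[1/2]$-algebra generated by the ternary law. So is $\mu_+\mu_-=(x^2-y^2)(1+\cdots)$, whose square is $\Theta_2$. So are $\mu_++\mu_-=2x(1+\cdots)$ and $\mu_+-\mu_-=2y(1+\cdots)$, whose squares are $\Theta_1\pm2\mu_+\mu_-$. Hence so is $\mu$.
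\end{proof}

\begin{lemma}\label{lem:unique}
Over an algebraically closed field $\Omega$, Kummer pairs with the same ternary law define the same homomorphism on $\cH$. Formal group laws with nonzero $2$-series and the same ternary law are equal.
\end{lemma}
\begin{proof}
By \eqref{eq:special}, the ternary law of a Kummer pair detects whether $[2]=0$. If so, the characteristic is $2$ and $X=x^2$ for a coordinate $x$. Then
\begin{equation}\label{eq:infinite}
F_t(X,Y,0)=1+\mu(x,y)^8t^4,
\end{equation}
which determines $\mu$.

Suppose $[2]\ne0$, and let $\Omega'$ be an algebraic closure of $\Omega((Y))$. Then $Z_+\in\Omega'\ps{s_1}$ is not invariant under $s_1\mapsto\bar s_1$. So $\Omega'((s_1))$ is the splitting field of $T^2-\Theta_1T+\Theta_2$ over $\Omega'((X))$. Over $\Omega'$ we may therefore regard two pairs with the same law as two group structures $+$ and $+'$ on one formal curve, with the same $X$. From $X(s_1+'s_2)=X(s_1\pm s_2)$ we get $s_1+'s_2=\pm s_1\pm s_2$. The unit axiom forces both signs to be positive.

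For ordinary pairs, the roots of $F_t(x,y,0)$ correspond to $\pm s_1\pm s_2$, and the same last step applies.
\end{proof}

\subsection{The Hopf algebroid at the prime 2}

Put $A=BP_*MSp=\ZZ_{(2)}[v_i,b_l]$ and $\Gamma=A[t_1,t_2,\ldots]$, with right unit $\psi\colon A\to\Gamma$. The cohomology of $(A,\Gamma)$ is the Adams--Novikov $E_2$-term of $MSp$, which we denote by $\Ext$. The next proposition is an exact form of Vershinin's formulas for the first differential of his algebraic spectral sequence \cite{Ver80}.

\begin{proposition}\label{prop:hopf}
There are elements $\varphi_i,c_{ij}\in A$ for $0\le i\le j$, and primitive elements $r_i\in\Gamma$, with the following properties. Modulo decomposables, $\varphi_i$, $c_{ij}$ and $r_i$ are odd multiples of $v_{i+1}$, $b_{2^i+2^j-1}$ and $t_{i+1}$. Moreover
\begin{gather*}
\psi\varphi_i=\varphi_i+2r_i,\qquad \psi c_{ii}=c_{ii}-\varphi_ir_i-r_i^2,\\
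\psi c_{ij}=c_{ij}-\varphi_ir_j-\varphi_jr_i-2r_ir_j\quad(i<j).
\end{gather*}
\end{proposition}
\begin{proof}
The ring $A\ps s$ is free over $A\ps X$ on $1,s$. Since $A/2$ is a domain in which $s+\bar s\ne0$, every anti-invariant function is a multiple of $s-\bar s$. So $X'=u(X)(s-\bar s)$ with $u(0)=1$. Put $\xi=u(X)s$ and $\Phi(X)=\xi+\bar\xi$.

The function $X'=\xi-\bar\xi$ is unchanged by the coaction. Thus $\xi$ changes by an invariant function $r(X)$, and $\psi\Phi=\Phi+2r$. In particular the coefficients of $r$ are primitive. Let $\varphi_i$ and $r_i$ be the coefficients of $X^{2^i}$ in $\Phi$ and $r$. Modulo $(2,v_1,\ldots,v_i)$ we have $s+\bar s=v_{i+1}s^{2^{i+1}}+\cdots$. This gives the assertion on $\varphi_i$. The assertion on $r_i$ follows because $\psi v_{i+1}\equiv v_{i+1}+2t_{i+1}$ modulo decomposables.

The quotient
\begin{equation}\label{eq:eps}
\epsilon(X,Y)=\frac{Z_+-Z_-}{X'Y'}=1+\cdots
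\end{equation}
is a power series with coefficients in $\cH$. The series
\[
C=Z_+/\epsilon-\xi(s_1)\xi(s_2)-\xi(\bar s_1)\xi(\bar s_2)
\]
is invariant under inversion of either variable. So it is a symmetric series in $X,Y$, and
\[
\psi C=C-r(X)\Phi(Y)-r(Y)\Phi(X)-2r(X)r(Y).
\]
Setting $s_2=\bar s_1$ gives $C(X,X)=-2\xi\bar\xi$, so the diagonal coefficients of $C$ are divisible by $2$. For $i<j$ let $c_{ij}$ be the coefficient of $X^{2^i}Y^{2^j}$ in $C$, and for $i=j$ take half of it. The linear terms of these elements are computed in Appendix~\ref{app}.
\end{proof}

Thus $A$ is polynomial on the $\varphi_i$, the $c_{ij}$ and the remaining $b_l$, and $\Gamma=A[r_0,r_1,\ldots]$. Put $A_0=A/(c_{00},c_{11},\ldots)$. Through $\psi$, the ring $A_0[r_i]$ is a free $A$-module on the squarefree monomials in the $r_i$. By flat change of rings, $\Ext$ is also the cohomology of
\begin{equation}\label{eq:slice}
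\bigl(A_0,\ A_0[r_i]/(r_i^2+\varphi_ir_i)\bigr).
\end{equation}

\begin{corollary}\label{cor:points}
Every homomorphism from $\cH$ to an algebraically closed field is defined by a Kummer pair.
\end{corollary}
\begin{proof}
In characteristic different from $2$, use Lemma~\ref{lem:half}. By \eqref{eq:slice}, $\cH_{(2)}$ is the fixed ring of the commuting involutions of $A_0$ obtained by setting $r_i=-\varphi_i$ and $r_j=0$ for $j\neq i$. Each element is moved by only finitely many of them. So $A_0$ is integral over $\cH_{(2)}$, and the homomorphism extends to $A_0$.
\end{proof}

\section{Ray classes and the Adams--Novikov spectral sequence}\label{sec:ray}

\subsection{The Ray series}\label{ss:ray}

Let $(\mathfrak U,\omega)$ be the tautological bundle on $\HP^\infty$ over $\ZZ[1/2]$, with Borel class $x$. Let $u$ be the coordinate on $\mathbb G_m$. Following Ray's construction \cite{Ray}, define the \emph{Ray series} on $\mathbb G_m\times\HP^\infty$ by
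\[
b_1(\mathfrak U,u\omega)=x+[u]\,\theta(x),\qquad \theta(x)=\sum_{i\ge1}\theta_ix^i,\quad\theta_i\in\MSp_{4i-3,2i-1}.
\]
Then $\iota_a(x)=x+[a]\theta(x)$. Over $\RR$, the series $\theta/\eta$ is the framing $\Psi$ of \cite{Hua}. We put $w_0=\eta$ and $w_n=\theta_{2^n}$ for $n\ge1$.

\begin{lemma}\label{lem:ray}
One has $h\theta=0$. The complex realization of $\theta$ is detected in $\Ext^1$ by $r(X)$. In particular $w_n$ is detected by $r_n$.
\end{lemma}
\begin{proof}
Squaring on $\mathbb G_m$ is stably multiplication by $h$ \cite{DI}, and $(\mathfrak U,u^2\omega)\cong(\mathfrak U,\omega)$. This gives $h\theta=0$.

The realization of $(\mathfrak U,u\omega)$ is the tensor product of $\mathfrak U$ with the M\"obius bundle on $S^1$, which extends over $\mathbb{RP}^2$. So $\theta$ is the Bockstein of a series with coefficients in $\pi_*(MSp/2)$. Its Hurewicz image is read off in $A\ps{s,z}/(2z,z^2)$ from $X(s+z)=X+zX'$. It equals $X'\equiv\Phi$ modulo $2$. By the geometric boundary theorem \cite[Theorem 2.3.4]{Rav}, $\theta$ is detected by $(\psi\Phi-\Phi)/2=r$. Finally, $\eta$ is detected by $t_1$.
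\end{proof}

\subsection{Inverting a Ray class}

Fix $n\ge0$. The elements
\[
\delta_i=\varphi_i^2+4c_{ii},\qquad
\gamma_j=\tfrac14\bigl((\varphi_n\varphi_j+2c_{nj})^2-\delta_n\delta_j\bigr)\quad(j\ne n)
\]
of $A$ are primitive, where $c_{nj}=c_{jn}$. Let $I_n$ be the set of $l\ge1$ such that $l+1$ is neither a power of $2$ nor of the form $2^n+2^j$.

\begin{proposition}\label{prop:ext}
The ring $P_n=\Ext[w_n^{-1}]$ is polynomial over $\FF_2[w_n^{\pm1}]$. Its generators are $\delta_n$, the $w_j$ and $\gamma_j$ for $j\ne n$, and classes $y_l$ of weight $2l$ and cohomological degree $0$ for $l\in I_n$.
\end{proposition}
\begin{proof}
Call a class \emph{even} if its weight and cohomological degree have the same parity. All the listed generators are even.

We first treat the subring $Q=\ZZ_{(2)}[\varphi_i,c_{ii},c_{nj}]$ of $A$, which is stable under the coaction. As in \eqref{eq:slice}, we may set $c_{ii}=0$ and $r_i^2=-\varphi_ir_i$. Following \cite{Ver80}, filter the cobar complex by giving $2$ filtration two and each $\varphi_i$ filtration one. Then
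\[
E_1=\FF_2[q,\varphi_i,c_{nj},w_i],\qquad d_1\varphi_i=qw_i,\qquad d_1c_{nj}=\varphi_nw_j+\varphi_jw_n,
\]
where $q$ is the symbol of $2$. Invert $w_n$ and put $\tilde\varphi_j=\varphi_j+\varphi_nw_j/w_n$. The complex becomes the tensor product over $\FF_2[w_n^{\pm1},w_j]$ of the complexes generated by $\varphi_n\mapsto w_nq$ and by $c_{nj}\mapsto w_n\tilde\varphi_j$. Hence
\[
E_2=\FF_2[w_n^{\pm1},w_j,\varphi_n^2,c_{nj}^2].
\]
These generators are represented by the cocycles $r_j$, $\delta_n$ and $\gamma_j$.

To check convergence, grade by the free abelian group on symbols $\mathbf e_i$. Give $\varphi_i$ and $r_i$ degree $\mathbf e_i$, and give $c_{ij}$ degree $\mathbf e_i+\mathbf e_j$. In a fixed multidegree and cohomological degree, the number of factors $\varphi_i$ in a normalized cochain is bounded. This bound is unchanged under multiplication by $[r_n]$. So on the localized complex the filtration is commensurable with the $2$-adic one. That complex is torsion-free and its cohomology is killed by $2$, so the spectral sequence converges strongly. As $E_2$ is finite in each multidegree, the localized cohomology of $Q$ is polynomial on $w_j,\delta_n,\gamma_j$.

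The other generators of $A$ have weights $2l$, one for each $l\in I_n$. Adjoin them in order of weight. At each step we pass from a stable subring $A'$ to $A'[c]$, where $\psi c-c\in A'[r_i]$. Filtering by the degree in $c$ gives a spectral sequence starting from $H^*(A')[w_n^{-1}][c]$. By induction this ring is even, so the spectral sequence collapses and $c$ lifts to a polynomial generator $y_l$.
\end{proof}

\subsection{The differential $d_3$}

\begin{proposition}\label{prop:d3}
Let $n\ge1$ and $N=2^n$. Let $\zeta$ be the coefficient of $X^{2N}Y^N$ in $\Theta_2$. Then the Adams--Novikov differential satisfies
\[
d_3\zeta=w_n^3\quad\text{in }\bar P_n=P_n/(w_0,\ldots,w_{n-1}).
\]
\end{proposition}
\begin{proof}
We claim that in $P_n\ps{X,Y}$
\begin{equation}\label{eq:d3}
d_3\Theta_2=\epsilon\,\theta(X)\theta(Y)\,\frac{\theta(Z_+)Z_--\theta(Z_-)Z_+}{Z_+-Z_-}.
\end{equation}
The fraction is symmetric in $Z_\pm$, so it is a series in $\Theta_1,\Theta_2$. Since $P_n$ is a domain in which $\eta\ne0$, it suffices to prove \eqref{eq:d3} in $P_0$.

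Modulo $2$, the Adams--Novikov $E_2$-term of $ko\wedge MSp$ is $\FF_2[\delta,\eta,b_i]$, with $d_3=\eta^3\,\partial/\partial\delta$. Here the group law is $s_1+s_2+vs_1s_2$ and $\delta=v^2$. The Kummer coordinate is $X=B(X_0)=\sum b_iX_0^{i+1}$, where $X_0=s^2/(1+vs)$. Since $X'\equiv vX_0B'(X_0)$, Lemma~\ref{lem:ray} gives $\theta(X)=\eta X_0B'(X_0)$.

The map $P_0\to\FF_2[\delta,\eta^{\pm1},b_i]$ is injective. Indeed, it sends $\delta_0$ to $\delta$. Reduction modulo $\delta$ is restriction to the automorphisms $s\mapsto s+ts^2$, $t^2=0$, of the additive group. It sends
\[
w_j\mapsto\eta(b_{2^j-1}+\cdots),\qquad\gamma_j\mapsto(b_{2^j}+\cdots)^2,\qquad y_l\mapsto b_l+\cdots,
\]
where the dots involve $b_i$ of smaller index. For $y_l$ this holds because a representing cochain involves only generators of weight at most $2l$. The images are algebraically independent, which proves injectivity.

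Now let $z_\pm=X_0(s_1\pm s_2)$. Modulo $2$ we have $z_++z_-=\delta X_0Y_0$ and $z_+z_-=(X_0+Y_0)^2$. On symmetric functions of $z_\pm$, therefore,
\[
\frac{\partial}{\partial\delta}=\frac{X_0Y_0}{z_+-z_-}\Bigl(z_+\frac{\partial}{\partial z_+}-z_-\frac{\partial}{\partial z_-}\Bigr).
\]
Also $z_+-z_-=X_0'Y_0'$, so that $Z_+-Z_-=\epsilon B'(X_0)B'(Y_0)(z_+-z_-)$. Applying this operator to $\Theta_2=B(z_+)B(z_-)$ gives \eqref{eq:d3}.

In $\bar P_n$ the classes $\theta_i$ with $i<N$ vanish, because $\theta_i/w_n$ has negative weight and cohomological degree $0$. Modulo $2$, $\Theta_1$ has no linear term and $\Theta_2=(X+Y)^2+\cdots$. So the lowest term on the right of \eqref{eq:d3} is $w_n^3X^NY^N(X+Y)^N$.
\end{proof}

\section{Periodic symplectic cobordism}\label{sec:periodic}

In this section $S=\operatorname{Spec}\ZZ[1/2]$, and $T$ denotes either $S$ or the spectrum of a field of characteristic not $2$. A cellular spectrum is \emph{$m$-connective} if it is built by colimits and extensions from spheres of stem at least $m$. Its homotopy groups over $T$ then vanish in stems below $m-1$ \cite{Mor05,Dru}. The spectrum $\MSp$ is cellular and $0$-connective.

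We use the following results of Spitzweck \cite[\S11]{Spi18}, \cite{Spi20}. Over $\ZZ[1/2\ell]$, the $\ell$-local groups $\MGL_{p,q}$ vanish for $p<2q$ and form $L_{(\ell)}$ for $p=2q$. Over $S$, one has $\BPGL/(2,v_1,\ldots)\simeq H\FF_2$ at the prime $2$. Moreover $H\FF_2\wedge H\FF_2$ is free over $H\FF_2$ on the Milnor basis.

\subsection{Killing the Ray classes}\label{ss:split}

Put $M_n=\MSp_{(2)}/(w_0,\ldots,w_{n-1})$ for $n\le\infty$, and $K_n=M_n[w_n^{-1}]$ for finite $n$. The first assertion below is a motivic form of a theorem of Vershinin \cite{Ver83}.

\begin{lemma}\label{lem:split}
Over $S$, the spectrum $M_\infty$ is a sum of spectra $\Sigma^{2i,i}\BPGL$ with $i\ge0$, finitely many for each $i$. For an odd prime $\ell$, the same holds for $\MSp_{(\ell)}/\eta$ over $\ZZ[1/2\ell]$.
\end{lemma}
\begin{proof}
Let $E$ be either spectrum. Then $\eta$ is nilpotent on $E$, and $\MGL\wedge E$ is free on generators of degrees $(2i,i)$, finitely many for each $i$.

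The realization $E(\CC)$ is a wedge of suspensions of $BP$. For odd $\ell$ this is classical. For $\ell=2$, Lemma~\ref{lem:ray} identifies $BP_*E(\CC)$ with the span of the squarefree monomials in the cofree comodule $A[u_i]$, where $\psi u_i=u_i+r_i$. This is the quotient of $A[u_i]$ by the regular sequence of primitives $c_{ii}+\varphi_iu_i-u_i^2$, so it has no higher cohomology. Thus $E(\CC)$ has even cells and even homotopy. It is then a retract of $BP\wedge E(\CC)$, and hence such a wedge.

Realization gives $\BPGL^{2*,*}(E)\cong BP^{2*}(E(\CC))$. So we can lift the splitting to a map $E\to\bigoplus\Sigma^{2i,i}\BPGL$; by connectivity, the sum and the product have the same homotopy groups. This map is an $\MGL$-equivalence. Its cofiber $E'$ is connective, and $\eta$ is nilpotent on it. Over a field, the bottom homotopy module of $\MGL\wedge E'$ is that of $E'$ modulo $\eta$ \cite[Theorem 3.8]{Hoy}. So $E'$ vanishes over every residue field, and $E'=0$.
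\end{proof}

\subsection{Layers}\label{ss:layers}

Let $\cK=H\FF_2/\tau$. The groups $k_*(T)=\pi_{*,*}\cK(T)$ lie in stem $0$ and nonnegative Chow degree. For a field they form $K^M_*/2$. For $S$ they form $H^*_{\text{\'et}}(S;\FF_2)$, which is generated by $[-1]$ and $[2]$. All Milnor basis elements except $1$ have positive first degree. It follows that over $S$
\begin{equation}\label{eq:coconn}
[\cK,\Sigma^{p,q}\cK]=\begin{cases}\FF_2,&(p,q)=(0,0),\\0,&p\le0\text{ and }(p,q)\ne(0,0).\end{cases}
\end{equation}
A \emph{layer} is a spectrum $\Sigma^{p,q}\cK$.

\begin{lemma}\label{lem:minimal}
Let $E$ be a finite extension of layers over $S$. Then $E$ has a finite filtration by layers in which $\Sigma^{p,q}\cK$ occurs only if $\pi_{p,q}E(\CC)\neq0$, where $E(\CC)$ now denotes base change to $\CC$.
\end{lemma}
\begin{proof}
Choose a filtration with as few layers as possible. Suppose that a layer of first degree $p$ is followed by one of first degree $p'>p$. By \eqref{eq:coconn}, the attaching map between them is zero or an equivalence. Minimality excludes an equivalence, so the two layers can be exchanged. We may thus assume that the first degrees are nonincreasing. Since $k_*(\CC)=\FF_2$, all connecting homomorphisms then vanish over $\CC$.
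\end{proof}

Call $E$ \emph{approximable} if, for every $m$, it maps with $m$-connective fiber to a finite extension of layers. Approximable spectra are closed under cofibers, with no new layers needed. Indeed, given $E\to E'$ and an approximation $E'\to D'$, a sufficiently connective spectrum has no nonzero maps to $D'$. So the composite factors through a sufficiently good approximation of $E$.

For $n\ge1$ put
\[
\nu_n(p,q)=(p-q)+(2^{n+1}-2)(p-2q).
\]
Then $\nu_n(w_j)=2^{j+1}-2^{n+1}$, and $\nu_n$ is positive on $\tau$, on the $v_i$ and on the symbols $[a]$.

\begin{lemma}\label{lem:approx}
For $n\ge1$, the spectrum $M_n/h$ is approximable by layers with $\nu_n\ge0$. The homotopy groups of $K_n$ over $T$ vanish where $\nu_n<0$.
\end{lemma}
\begin{proof}
The fiber of
\[
M_n/h\longrightarrow M_n/(h,w_n^a,\ldots,w_r^a,w_{r+1},w_{r+2},\ldots)
\]
becomes arbitrarily connective as $a$ and $r$ grow. The target is a finite extension of copies of $M_\infty/h$, shifted by degrees of monomials in the $w_j$ with $j\ge n$. By Lemma~\ref{lem:split}, $M_\infty/h$ is a sum of shifts of $\BPGL/2$. In the same way we pass from $\BPGL/2$ to $H\FF_2$ using the $v_i$, and from $H\FF_2$ to $\cK$ using $\tau$. For the last assertion, $hw_n=0$, so $K_n$ is a summand of $(M_n/h)[w_n^{-1}]$.
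\end{proof}

\subsection{The coefficient rings}

We use a standard remark. Let $w$ have even stem, and let $E$ be a $w$-complete module such that $E/w$ has homotopy only in even stems. Then so does $E$, its homotopy is $w$-torsion-free and $w$-adically complete, and $\pi_{*,*}(E/w)=\pi_{*,*}E/w$. This follows from $E=\lim E/w^a$. Consequently, if $K_n$ has homotopy only in even stems, then $w_0,\ldots,w_{n-1}$ is a regular sequence in $\pi_{*,*}\widehat{\MSp}_n$ with quotient $\pi_{*,*}K_n$. These rings are commutative, since $h=0$ in them.

\begin{proposition}\label{prop:complex}
Let $n\ge1$. Over $\CC$, the spectrum $K_n$ has homotopy $\FF_2[w_n^{\pm1},z_1,z_2,\ldots]$. The $z_i$ have degrees $(4d,2d)$, with one generator for each entry of the list
\begin{gather*}
d\in I_n;\qquad d=2^j-2^n\ \ (j>n);\qquad d=2^{n+1}-1;\\
d=2(2^n+2^j-1)\ \ (j\ne n-1,n);\qquad d=6\cdot2^n-4.
\end{gather*}
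\end{proposition}
\begin{proof}
Since $2w_n=0$ over $\CC$, we may complete $\MSp$ at $2$. Its cells have Chow degree zero. So $\pi_{p,q}(\MSp/\tau)$ is the weight $q$ part of $\Ext^{2q-p}$, compatibly with products, and the first $\tau$-Bockstein differential is $d_3$ \cite[Chapter 6]{Isa}, \cite{GWX}. By Proposition~\ref{prop:ext}, $\pi_{*,*}(K_n/\tau)=\bar P_n$.

The derivation $\partial=w_n^{-3}d_3$ of $\bar P_n$ satisfies $\partial^2=0$, and $\partial\zeta=1$ by Proposition~\ref{prop:d3}. So its homology vanishes. The derived exact couple shows that $\tau$ acts bijectively on $\tau\pi_{*,*}K_n$. By Lemma~\ref{lem:approx} this group is zero, and therefore $\pi_{*,*}K_n=\ker\partial$.

The Chow degree zero part of $\bar P_n$ is a connected graded polynomial ring. The element $\zeta$ has $d=3\cdot2^n-2$, and it is indecomposable because $\partial\zeta=1$. Complete it to a set of polynomial generators, and replace each other generator $g$ by $g+\zeta\,\partial g$. These cycles and $\zeta$ are again polynomial generators. So $\ker\partial$ is polynomial on these cycles and $\zeta^2$. The degrees are read off from Proposition~\ref{prop:ext}.
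\end{proof}

\begin{proposition}\label{prop:descent}
Let $n\ge1$. Over $T$, the homotopy of $K_n$ lies in even stems. Given an even $m$ and an integer $c$, there are finitely many classes $g_i$ over $S$ with the following property. For every $T$, in stem $m$ and Chow degrees at most $c$, the homotopy of $K_n$ has a finite filtration whose quotients are the free $k_*(T)$-modules on the $g_i$.
\end{proposition}
\begin{proof}
Let $m$ be arbitrary. Call the bidegrees of stem at most $m+1$ and Chow degree at most $c+1$ the \emph{window}. The functions $\nu_n$ and $\nu_{n+1}$ are bounded above on it. We construct an approximable spectrum with the same homotopy as $K_n$ in the window.

Write $E=\MSp[w_n^{-1}]$. For arbitrarily large $j$, there is a finite extension $D_j$ of shifts of the module $\MSp/h$ with $D_j[w_n^{-1}]\simeq E\oplus\Sigma^jE$. To see this, start with $D_1=\MSp/h$. Given $D_j$, consider the map $\Sigma^jD_j[w_n^{-1}]\to D_j[w_n^{-1}]$ that identifies the two summands $\Sigma^jE$ and is zero elsewhere. By compactness it comes from a map from a shift of $D_j$ to $D_j$. Let $D_{2j+1}$ be the cofiber.

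Choose $j$ so large that $\Sigma^jK_n$ has no homotopy in the window, which is possible by Lemma~\ref{lem:approx}. The spectrum $D=D_j\wedge_{\MSp}M_n$ is approximable. Moreover, $D/w_n=D_j\wedge_{\MSp}M_{n+1}$ has homotopy only where $\nu_{n+1}$ exceeds a constant. Since $\nu_{n+1}(w_n)<0$, a desuspension of $D$ by a large multiple of $|w_n|$ has the same homotopy as $D[w_n^{-1}]$ in the window, over every $T$. This is the required spectrum.

Approximate it beyond the window and apply Lemma~\ref{lem:minimal}. By Proposition~\ref{prop:complex}, all layers in the window have even stem. A layer contributes homotopy only in its own stem, and only in Chow degrees at least its own. So for odd $m$ the groups in question vanish, and for even $m$ the connecting homomorphisms into and out of them vanish. Take for $g_i$ lifts over $S$ of the generators of the layers.
\end{proof}

\begin{theorem}[Bachmann--Hopkins-type]\label{thm:periodic}
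Let $n\ge1$. The classes $z_i$ lift to $\pi_{*,*}\widehat{\MSp}_n$ over $\ZZ[1/2]$. For every field $k$ of characteristic not $2$, these lifts induce an isomorphism
\[
K^W_*(k)[w_1,\ldots,w_{n-1},w_n^{\pm1},z_1,z_2,\ldots]^\wedge_{(\eta,w_1,\ldots,w_{n-1})}\xrightarrow{\ \cong\ }\pi_{*,*}\widehat{\MSp}_n(k),
\]
where the completion is taken degreewise.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:descent} and the remark above, $w_0,\ldots,w_{n-1}$ is regular on $\pi_{*,*}\widehat{\MSp}_n(T)$, with quotient $\pi_{*,*}K_n(T)$. This quotient is a $k_*(T)$-algebra, free on the $g_i$ in each range. The map from $S$ to $\CC$ is surjective, so the $z_i$ lift.

Express the monomials in $w_n^{\pm1}$ and the $z_i$ in terms of the $g_i$, with coefficients in $k_*(S)$. The resulting graded matrix is invertible modulo $[-1]$ and $[2]$, as one sees over $\CC$. So it is invertible, and the monomials form a $k_*(k)$-basis of $\pi_{*,*}K_n(k)$.

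By \cite{Mor04}, $\eta$ is not a zero divisor on $K^W_*(k)$ and the quotient is $k_*(k)$. Thus our map is a map of complete rings that is an isomorphism modulo a sequence regular on both sides. Hence it is an isomorphism.
\end{proof}

\subsection{Nilpotence}

\begin{theorem}\label{thm:nil}
A homogeneous element $f\in\MSp_{*,*}(k)[1/e]$ is nilpotent if its images in $\MGL_{*,*}\MSp[1/e]$ and in $\pi_{*,*}\MSp[1/e,\eta^{-1}]$ are nilpotent.
\end{theorem}
\begin{proof}
Replacing $f$ by a power, assume that both images vanish. It suffices to show that $E=\MSp_{(\ell)}[f^{-1}]$ has zero homotopy for each prime $\ell\ne e$. We know that $E[\eta^{-1}]=0$ and $\MGL\wedge E=0$.

Let $\ell$ be odd. Then $\MSp_{(\ell)}$ is the product of its $\eta$-periodic part and a retract of $\MSp_{(\ell)}/\eta$. By Lemma~\ref{lem:split}, the second factor is a retract of an $\MGL$-module. So $E=0$.

Let $\ell=2$. As $f$ is killed by a power of $\eta$, Theorem~\ref{thm:periodic} shows that $f$ maps to zero in $\pi_{*,*}\widehat{\MSp}_n$. So $E/(w_0,\ldots,w_{n-1})[w_n^{-1}]=0$ for all $n\ge1$. By induction, every $w_n$ is nilpotent on $E$. It therefore suffices to show that $M_r[f^{-1}]$ has zero homotopy for one $r$.

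For this we use a vanishing line, as in \cite{DHS}. By Lemma~\ref{lem:split}, $\pi_{*,*}M_\infty$ embeds in $\MGL_{*,*}M_\infty$, so $f$ acts on it by zero. The tensor product of the $w_j$-adic filtrations for $j\ge r$ is a filtration $F^s$ of the module $M_r$. Its quotients are sums of shifts of $M_\infty$, and $F^s$ is $s(2^{r+1}-2)$-connective. For any $y\in\pi_{*,*}M_r$, the class $f^sy$ lifts to $F^s$. If $2^{r+1}-2$ exceeds the stem of $f$, this class vanishes for large $s$.
\end{proof}

\section{Ternary laws over valuation rings}\label{sec:val}

Let $V$ be a valuation ring with maximal ideal $\mathfrak m$ and algebraically closed fraction field $\Omega$. Throughout this section, $(G,\phi)$ is a pair over $\Omega$ \emph{whose ternary law has coefficients in $V$}. We say that the pair is \emph{defined over $V$} if it is isomorphic to the base change of a pair over $V$.

\subsection{Constant height}

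If $[2]\neq0$, let $a$ be the first nonzero coefficient of $[2]_\phi$. Then $a\in V$, because $a^2$ is a coefficient of $F_t(x,x,0)$.

\begin{lemma}\label{lem:strata}
The pair is defined over $V$ if $[2]\ne0$ and $a$ is a unit, and also if $[2]=0$ and the pair is of Kummer type.
\end{lemma}
\begin{proof}
The second case follows from \eqref{eq:infinite}. In characteristic not $2$, $a$ is $2$ or $4$, and Lemma~\ref{lem:half} applies. So assume that the characteristic is $2$ and that $[2]_\phi=ax^q+\cdots$.

We claim that $y=[2]_\phi$ lies in $V\ps x$. In the Kummer case this follows from \eqref{eq:special}. In the ordinary case, $F_t(x,x,0)$ shows that $\sigma=y+[-2]_\phi$ and $y^2+\sigma y$ lie in $V\ps x$. Here $\sigma=a^{q+1}x^N+\cdots$ with $N=q^2$. For $i\le N$, the coefficient of $x^{2i}$ in $y^2+\sigma y$ gives a monic equation for $y_i$ over $V[y_1,\ldots,y_{i-1}]$. For $i>N$, the coefficient of $x^{i+N}$ does the same. This proves the claim.

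Identify $G$ with the Honda group over $\FF_2$, for which $[2](s)=s^q$. Write $\phi=B(\phi_0)$, where $\phi_0$ is $s$ or $s\bar s$ and $B=\sum_{i\ge1}B_ix^i$. Then $[2]_\phi(B(x))=B(x^q)$. Hence $[2]_\phi=g^q$, where $g\in V\ps x$ has unit linear coefficient $g_1$ and
\[
g(B(x))=\sum B_i^{1/q}x^i.
\]
So $g_1B_1=B_1^{1/q}$ and $g_1B_i-B_i^{1/q}\in V[B_1,\ldots,B_{i-1}]$. By induction $B_1$ is a unit and all $B_i$ lie in $V$.
\end{proof}

\subsection{Rank one}

\begin{proposition}\label{prop:model}
Suppose that $V$ is complete of rank one and that $[2]\ne0$. Let $0<|\lambda|<1$. Then $G$ has a coordinate $s$ in which the group law and $\phi/\lambda$ have coefficients in $V$, and $\phi/\lambda$ has order at most $2$ modulo $\mathfrak m$.
\end{proposition}
\begin{proof}
In the ordinary case, $F_t(x,0,0)=(1+xt)^2(1+\iota(x)t)^2$ shows that $2\iota$ and $\iota^2$ lie in $V\ps x$, where $\iota$ is the formal inverse. So $\iota\in V\ps x$, by Gauss's lemma or, in characteristic $2$, by taking square roots. In the Kummer case put $\iota(x)=x$.

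Replace $\phi$ by $\phi/\lambda$. Then $\iota$ lies in the ring $V\langle x\rangle$ of restricted power series. The monic quartic $Q(T;x_1,x_2,x_3)$ with roots $\phi(\varepsilon_1s_1+\varepsilon_2s_2+\varepsilon_3s_3)$ has coefficients in $V\langle x_1,x_2,x_3\rangle$. Write $\phi_i=\phi(s_i)$.

\emph{Step 1: a cover of the disc.} Expand $\phi(s+u)=\sum_j(D_j\phi)(s)u^j$. Let $\cF\subset\Omega((s))$ be the fraction field of $\Omega\langle\phi\rangle$, and let $\cF'=\cF(D_j\phi:j\ge1)$. Any $\cF$-embedding of $\cF'$ in an extension of $\Omega((s))$ sends $\phi(s+u)$ to a root of $Q(T;\phi(s),\phi(u),0)$ with constant term $\phi(s)$. That root is $\phi(s+u)$ or $\phi(s-u)$.

Moreover $\Omega((s))$ is separable over $\cF$. Indeed, in characteristic $2$ we have $\cF^{1/2}=\cF(\sqrt\phi)$, and $d\phi\ne0$. Thus $[\cF':\cF]\le2$.

\emph{Step 2: the addition is meromorphic.} Let $\cF''$ be the subfield of the fraction field of $\Omega\ps{s_1,s_2}$ generated by $\Omega\langle\phi_1,\phi_2\rangle$ and the two copies of $\cF'$. The element $\phi(s_1+s_2)$ is algebraic over $\cF''$, and it is separable because $d\phi_1\wedge d\phi_2\neq0$. By Taylor's formula, the polynomial
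\[
Q\bigl(T;\phi(s_1+u_1),\phi(s_2+u_2),\phi(u_1+u_2)\bigr)
\]
has coefficients in $\cF''\ps{u_1,u_2}$. Its roots are the values of $\phi$ at
\[
s_1+s_2,\qquad s_1-s_2+2u_1,\qquad s_2-s_1+2u_2,\qquad-s_1-s_2-2u_1-2u_2.
\]
Since $[2]\ne0$, only the first is independent of $u_1,u_2$. So $\phi(s_1+s_2)$ has no other conjugate over $\cF''$, and it lies in $\cF''$.

Each $D_iD_j$ is a finite linear combination of the $D_l$. Hence $\cF''$ is stable under the $D_j$ acting on $s_1$, and it contains every $(D_j\phi)(s_1+s_2)$. For $g\in V\langle x\rangle$, Weierstrass division by $Q(T;\phi_1,\phi_2,0)$ shows that $g(\phi(s_1+s_2))$ lies in $V\langle\phi_1,\phi_2\rangle[\phi(s_1+s_2)]$.

Let $\cO\subset\Omega\ps s$ be the integral closure of $V\langle\phi\rangle$ in $\cF'$. Let $\cO''$ be the integral closure of $V\langle\phi_1,\phi_2\rangle$ in $\cF''$. We have shown that the comultiplication maps $\cO$ into $\cO''$. Inversion preserves $\cO$, because $\phi(-s+u)=\iota(\phi(s-u))$.

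\emph{Step 3: smooth reduction.} The ring $\cO\otimes\Omega$ is a normal affinoid domain of dimension one, so it is smooth. Its ring of power-bounded elements is $\cO$. By the Grauert--Remmert finiteness theorem \cite[\S6.4]{BGR}, $\cO$ is finite over $V\langle\phi\rangle$, and $\cO/\mathfrak m\cO$ is reduced.

So $\cO\widehat\otimes_V\cO$ has reduced special fiber and smooth connected generic fiber. It is therefore integrally closed. Being a domain finite over $V\langle\phi_1,\phi_2\rangle$, it embeds in $\Omega\ps{s_1,s_2}$, and its image is $\cO''$. Thus $\operatorname{Spf}\cO$ is a flat formal group scheme over $V$. Its special fiber is a reduced group scheme over an algebraically closed field, hence smooth.

The completion of $\cO$ along the unit section is then $V\ps{s'}$, and $s'$ is a coordinate on $G$. Otherwise the pair would be of Kummer type and all $D_j\phi$ would be series in $\phi$, giving the false identity $\phi(s+u)=\phi(-s+u)$. Finally, the norm on $\cO$ is the spectral norm over $V\langle\phi\rangle$. So $\cO/\mathfrak m\cO$ is torsion-free of rank at most $2$ over $(V/\mathfrak m)[\phi]$. Hence $\phi$ has order at most $2$ modulo $\mathfrak m$.
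\end{proof}

\subsection{Kummer pairs}

\begin{theorem}\label{thm:kummer}
If the pair is of Kummer type, then $f(G,\phi)\in V$ for every $f\in\cH$.
\end{theorem}
\begin{proof}
The primes $\mathfrak q$ such that $\cH$ maps into $V_{\mathfrak q}$ are closed under unions, so there is a largest one, $\mathfrak q_0$. By Corollary~\ref{cor:points}, the induced map to the residue field of $\mathfrak q_0$ again comes from a Kummer pair. Replacing $V$ by $V/\mathfrak q_0$, we may assume $\mathfrak q_0=0$. We must show that $\mathfrak m=0$.

Suppose not. By Lemma~\ref{lem:strata}, applied to the rings $V_{\mathfrak q}$, we have $[2]\ne0$ and $a$ lies in every nonzero prime. So $\mathfrak q=\sqrt{aV}$ has height one. Apply Proposition~\ref{prop:model} over the completion of $V_{\mathfrak q}$. The function $\phi/\lambda$ is a series in $s\bar s$ of order at most $2$ modulo the maximal ideal, so it is a Kummer coordinate over that ring. By \eqref{eq:scale}, $|\lambda^df(G,\phi)|\le1$ for $f$ of weight $2d$ and all $|\lambda|<1$. So $\cH$ maps into $V_{\mathfrak q}$, a contradiction.
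\end{proof}

\subsection{Ordinary pairs}

An ordinary pair with integral ternary law need not be defined over $V$. We control the failure using the law $\mu_{\beta,b}$ over $\ZZ[1/2][\beta,b_1,b_2,\ldots]$ obtained by transporting
\[
x\sqrt{1-\beta y^2/4}+y\sqrt{1-\beta x^2/4}
\]
along $x+\sum b_ix^{i+1}$. Let $J$ be the set of homogeneous $g\in L$ with $g(\mu_{\beta,b})\in2\ZZ[\beta,b_i]$.

Let $U=L[b_0^{\pm1},b_1,\ldots]\ps z/\bigl([2](z)/z\bigr)$. The element $z$ is not a zero divisor, and $U/z=(L/2)[b_0^{\pm1},b_i]$. On the universal formal group over $U$, consider the function
\begin{equation}\label{eq:twisted}
x=\sum_{i\ge0}b_i\,\bigl(s\cdot(z-_Gs)\bigr)^{i+1}.
\end{equation}
It is a coordinate over $U[1/z]$, where it defines a formal group law $\mu_U$. Modulo $z$ it is the universal Kummer coordinate in characteristic $2$.

\begin{lemma}\label{lem:U}
If $g\in J$, then $g(\mu_U)\in zU$.
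\end{lemma}
\begin{proof}
Otherwise $g(\mu_U)=z^{-j}g'$ with $j\ge0$ and $g'\in U\setminus zU$. The functions of the form \eqref{eq:twisted} are the generators of the ring of invariants of $s\mapsto z-_Gs$ that vanish at the origin. This description does not involve the coordinate $s$. A strict change of $s$ leaves $\mu_U$ unchanged and multiplies $z$ by a unit congruent to $1$ modulo $z$. So the nonzero class of $g'$ in $U/z$ is invariant under strict changes of coordinate.

The generic formal group law in characteristic $2$ has height one. Over an algebraically closed field it is strictly isomorphic to a law $s_1+s_2+vs_1s_2$. So $g'$ is nonzero modulo $2$ under the specialization
\[
U\to\ZZ[v^{\pm1},b_0^{\pm1},b_i]^\wedge_2,\qquad z\mapsto-2/v,
\]
given by this law. But with $p=1+vs$ we have $s\cdot(z-_Gs)=-(p-p^{-1})/v^2$. So $\mu_U$ specializes to a rescaling of $\mu_{\beta,b}$ with $\beta=-v^4$. Thus $g(\mu_U)$, and with it $g'$, specializes to a multiple of $2$. This is a contradiction.
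\end{proof}

\begin{theorem}\label{thm:ordinary}
Let the pair be a formal group law $\mu$, and let $g\in J$. If $[2]=0$, then $g(\mu)=0$. If $\mu$ is not defined over $V$, then $g(\mu)\in\mathfrak m$.
\end{theorem}
\begin{proof}
If $[2]=0$, then $\mu$ is a transport of the additive law in characteristic $2$. Setting $\beta=0$ in the definition of $J$ gives $g(\mu)=0$.

For the second assertion, pass to the quotient of $V$ by the largest prime $\mathfrak q_0$ such that $\mu$ is defined over $V_{\mathfrak q_0}$. By the first assertion we may assume that $[2]\neq0$. As in Theorem~\ref{thm:kummer}, there is then a prime of height one. So we may assume that $V$ is complete of rank one and that $\mu$ is not defined over $V$.

Choose a coefficient $\kappa$ of $\mu$ with $|\kappa|>1$, of weight $d_0$ say. Let $|\lambda|<1$ be so close to $1$ that $|\lambda^{d_0}\kappa|\ge|\kappa|^{1/2}$. Apply Proposition~\ref{prop:model}, and write $x=\phi/\lambda=c_1s+c_2s^2+\cdots$. The function $x/c_1^2$ is an integral series in $s/c_1$ with leading coefficient $1$, so its group law is integral. Hence
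\[
|c_1|\le|\kappa|^{-1/(4d_0)}<1.
\]
So $c_2$ is a unit, and $x$ has exactly one zero $z\ne0$ in $\mathfrak m$, with $|z|=|c_1|$. Inversion permutes the zeros of $x$, so $z$ has order $2$.

The series $x(z-s)$ is a root of $Q(T;x(s),0,0)$, so it equals $x(s)$ or $x(-s)$. In the second case $x$ is invariant under translation by $z$. Since $V\ps s$ is free of rank two over $V\ps x$, the invariants of this translation are $V\ps x$. Then $x(s_1+s_2)\in V\ps{x(s_1),x(s_2)}$, contrary to $|\lambda^{d_0}\kappa|>1$.

So $x(z-s)=x(s)$, and $x$ has the form \eqref{eq:twisted} for a map $U\to V$. If $g$ has weight $d$, Lemma~\ref{lem:U} gives
\[
|\lambda^dg(\mu)|\le|z|\le|\kappa|^{-1/(4d_0)}.
\]
Letting $|\lambda|$ tend to $1$, we obtain $|g(\mu)|<1$.
\end{proof}

\section{The Quillen-type theorem}\label{sec:quillen}

\subsection{Complex and real images}\label{ss:images}

Since $\MGL_{2*,*}(k)[1/e]=L[1/e]$ \cite{Hoy}, the Hurewicz map gives a homomorphism $R\to\cH[1/e]$, $f\mapsto f_\CC$. Let $\mathfrak J$ be its kernel.

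For an ordering $\alpha$ of $k$, real realization \cite{Bac} gives a homomorphism $R\to\pi_*MU=L$, $f\mapsto f_\alpha$. It sends the GFTL to the ternary law of the universal formal group law \cite[\S8.3]{Hua}. It sends $\iota_a$ to the identity if $a>0$ and to the formal inverse if $a<0$. Let $\mathcal C$ be the ring of locally constant functions from the space of orderings to $L$.

\begin{lemma}\label{lem:away}
One has $\Lambda[1/2]=R[1/2]\cong\cH[1/2e]\times\mathcal C[1/2]$.
\end{lemma}
\begin{proof}
The idempotents of $GW(k)[1/2]$ split $\MSp[1/2]$ into plus and minus parts. The minus part of $R[1/2]$ is $\mathcal C[1/2]$ by \cite{Bac}. At an odd prime $\ell\ne e$, the plus part of $\MSp_{(\ell)}$ is a retract of an $\MGL$-module by Lemma~\ref{lem:split}. So its homotopy is the ring of primitives in its $\MGL$-homology, which on the diagonal is $\cH_{(\ell)}$. Now apply Lemma~\ref{lem:half}.
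\end{proof}

\begin{proposition}\label{prop:kernel}
If $f\in\mathfrak J$ is homogeneous, then $f_\alpha\in J$ for every $\alpha$. The kernel of $R\to\cH[1/e]\times\mathcal C$ is the nilradical. The elements of $\MSp_{4d+2,2d+1}(k)[1/e]$ are nilpotent.
\end{proposition}
\begin{proof}
Let $f\in\mathfrak J$. Its image in $\KO_{*,*}\MSp=\KO_{*,*}[b_i]$ maps to zero in the $K$-theory of $\MSp$. So the coefficients that lie in $GW(k)$ have rank zero. Therefore the image of $f$ in $\KW_*\MSp=W(k)[\beta^{\pm1},b_i]$ has coefficients in the fundamental ideal $I$.

By \cite[\S\S5.1, 8.3]{Hua}, the GFTL of $\MSp$ maps to $\TT(\mu_{\beta,b})$ in this ring. So the signature at $\alpha$ of the image of $f$ is $f_\alpha(\mu_{\beta,b})$: the two homomorphisms agree on $\Lambda$, and hence on $R$ by Lemma~\ref{lem:away}. Signatures of elements of $I$ are even, so $f_\alpha\in J$.

By \cite[Theorem 8.7]{BH}, $\pi_*\MSp[\eta^{-1}]$ is a polynomial ring over $W(k)$ on generators of even degree, compatibly with base change, and over $\bar k$ it embeds in $\KW_*\MSp$. So the image of $f$ in this polynomial ring has coefficients in $I$. If all $f_\alpha$ vanish, these coefficients also have zero signatures, and so they are nilpotent. Theorem~\ref{thm:nil} then shows that $f$ is nilpotent. The target $\cH[1/e]\times\mathcal C$ is reduced, which gives the converse.

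In degree $(4d+2,2d+1)$, both images in Theorem~\ref{thm:nil} vanish by parity.
\end{proof}

\subsection{Proof of the main theorems}

\begin{theorem}[Quillen-type]\label{thm:main}
The ring $R$ is integral over $\Lambda$. Its points in an algebraically closed field $\Omega$ with $e\ne0$ correspond bijectively to the ternary laws of Kummer type over $\Omega$, together with the pairs $(\alpha,\mu)$ with $[2]_\mu\ne0$. Every element of $R$ has a $2^r$-th power in $\Lambda^+$. The same holds for $\Lambda$ if and only if $k$ has at most one ordering.
\end{theorem}
\begin{proof}
\emph{Integrality.} By Theorem~\ref{thm:kummer} and the valuative criterion for integral dependence, $\cH$ is integral over the subring generated by the ternary law. So for $f\in R$ there is a monic polynomial $P$ over $\Lambda$ with $P(f)\in\mathfrak J$. It suffices to treat homogeneous $f\in\mathfrak J$.

By Proposition~\ref{prop:kernel} and compactness of the space of orderings, every prime of $R$ contains $\mathfrak J$ or the kernel $\mathfrak p_\alpha$ of some $f\mapsto f_\alpha$. By the valuative criterion, it remains to consider a valuation ring $V$ of an algebraic closure of the fraction field of $L$ that contains the ternary law of the universal $\mu$. We must show that $f_\alpha(\mu)\in V$. This is clear if $\mu$ is defined over $V$. Otherwise it follows from Proposition~\ref{prop:kernel} and Theorem~\ref{thm:ordinary}.

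\emph{Points.} Let $\chi\colon R\to\Omega$. If $\chi$ kills $\mathfrak J$, it extends to $\cH[1/e]$ by integrality. It then comes from a Kummer pair by Corollary~\ref{cor:points}. By Lemma~\ref{lem:unique}, it is determined by its ternary law.

Otherwise $\ker\chi$ contains some $\mathfrak p_\alpha$. Choose $V$ as above dominating the localization of $R/\mathfrak p_\alpha$ at $\ker\chi$. Since $\chi(\mathfrak J)\ne0$, Theorem~\ref{thm:ordinary} shows that the universal law is defined over $V$, and that its reduction $\mu$ has $[2]_\mu\ne0$. So over an algebraically closed extension of $\Omega$ we have $\chi(f)=f_\alpha(\mu)$. By Lemma~\ref{lem:unique}, $\mu$ is determined by the ternary law of $\chi$. In particular it is fixed by all automorphisms over $\Omega$, so it is defined over $\Omega$.

The ordering $\alpha$ is determined by the series $\chi(\iota_a)$, because the formal inverse of $\mu$ is not the identity. For the same reason $F_t(x,0,0)\ne(1+xt)^4$, so this point is not of Kummer type. This proves the classification.

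\emph{Powers.} The classification shows that a point of $R$ is determined by its restriction to $\Lambda^+$. If $k$ has at most one ordering, it is determined by its restriction to $\Lambda$. An integral ring extension with this property induces a universal homeomorphism on spectra. Suppose that such an extension is an isomorphism after inverting $2$, as ours is by Lemma~\ref{lem:away}. Then every element has a $2^r$-th power in the subring \cite[Tag 0CNF]{Sta}.

Finally, let $\alpha\ne\alpha'$ be orderings, and let $\mu$ be the multiplicative law over $\bar\FF_2$. The points $(\alpha,\mu)$ and $(\alpha',\mu)$ are distinct, but they agree on $\Lambda$. So in this case some element has no $2^r$-th power in $\Lambda$.
\end{proof}

\begin{corollary}
Every element of $\cH$, and every homogeneous element of $MSp_*$, has a $2^r$-th power in the subring generated by the coefficients of the ternary law. In particular, the Hurewicz map $MSp_*\to\cH$ is an $F$-isomorphism.
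\end{corollary}
\begin{proof}
For $\cH$, combine Lemmas~\ref{lem:half} and~\ref{lem:unique}, Corollary~\ref{cor:points} and Theorem~\ref{thm:kummer} with \cite[Tag 0CNF]{Sta}. The kernel of $MSp_*\to\cH$ is $2$-primary torsion, and it is nil by \cite{DHS}. So a $2^r$-th power of a homogeneous element has the form $\lambda+\nu$, where $\lambda$ lies in the subring and $\nu$ is nilpotent and $2$-primary torsion. For large $j$ we have $(\lambda+\nu)^{2^j}=\lambda^{2^j}$.
\end{proof}

\begin{remark}\label{rem:sharp}
The ternary law does not generate the diagonal. For $k\subset\CC$, the product of $\eta$ with the topological Hopf map is a nonzero element of $\MSp_{2,1}(k)$, since it realizes to the generator of $MSp_2$. For $k=\RR$, even $\Lambda\ne R$. In the notation of \cite[\S\S5.3, 7.2]{Hua}, the coefficient of $x^2$ in $\iota_{-1}$ has Hurewicz image $2a_1$, whereas $\Lambda$ gives only multiples of $4a_1$.
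\end{remark}

\appendix

\section{Computations}\label{app}

\subsection{The linear terms in Proposition~\ref{prop:hopf}}

We work over the additive group with $X=s^2+b_ls^{2l+2}$, to first order in $b_l$. Then $\xi=X'/2$ and $C=(Z_++Z_-)/2\epsilon$. Expanding gives
\begin{align*}
\tfrac12(Z_++Z_-)&=X+Y+b_l\sum_{0<a<l+1}\binom{2l+2}{2a}X^aY^{l+1-a},\\
\epsilon&=1+b_l\sum_{0<a<l}\epsilon_aX^aY^{l-a},
\end{align*}
where
\[
\epsilon_a=\tfrac12\binom{2l+2}{2a+1}\equiv(l+1)\binom la\pmod 2.
\]
Put $\epsilon_0=\epsilon_l=0$. For $0<a<l+1$, the coefficient of $b_lX^aY^{l+1-a}$ in $C$ is
\[
\binom{2l+2}{2a}-\epsilon_{a-1}-\epsilon_a.
\]

Now take $l+1=2^i+2^j$ and $a=2^i$. Either $l+1$ is even or $l$ is a power of $2$, so all the $\epsilon$'s are even. If $i<j$, the binomial coefficient is odd by Lucas' theorem. If $i=j$, it is congruent to $2$ modulo $4$, and $\epsilon_{a-1}=\epsilon_a$. In both cases $c_{ij}$ is an odd multiple of $b_l$ modulo decomposables.

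\end{document}
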